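# Testing for common breaks: minimal signal strength, many equations, and the optimal test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oka and Perron derived the null limit of the likelihood ratio statistic $CB_T$ for common break dates. They assume a fixed number of equations and shifts that share one rate $v_T\to0$ with $Tv_T^2/(\log T)^2\to\infty$. We remove the logarithm and the common rate, give an error bound, and show that the remaining signal condition cannot be dropped. We then let the number $G$ of independent equations grow, with $m$ breaks in each. In that case $(CB_T-3mG-D)/\sqrt{5mG}$ is asymptotically standard normal, where $D$ measures the misalignment of the dates. Finally, for mean shifts we find the exact asymptotic minimax power and construct tests that approach it. Relative to this bound, the likelihood ratio test has efficiency $2/5$.

## 1. Known and new results

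Oka and Perron [12], building on [2, 13], test whether $G$ groups of parameters in a multivariate regression share their $m$ break dates. Their main result, Theorem 3, states that $CB_T\Rightarrow CB_\infty$ under the null. It requires a system of fixed size and shifts proportional to one sequence $v_T\to0$ with $\sqrt T v_T/\log T\to\infty$. The limit depends on nuisance parameters and is simulated. Their Theorem 4 gives consistency and nontrivial local power, but no power function. They leave systems with many equations as an open problem.

Later work treats joined trends [10] and bootstrap CUSUM tests for synchronised mean shifts [3]. Jiang and Kurozumi [9] give a CUSUM test for common breaks in cross-sectionally independent panels, and prove its null limit and consistency. The minimax theory in [5, 11, 15] concerns a different null hypothesis, that there is no break. I know of no earlier large-$G$ limit for $CB_T$, and of no minimax result for the common-break null.

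This paper proves three things.

1. **The Oka–Perron limit under a sharp signal condition** (Theorem 1, Corollary 1, Proposition 1). In their model, the shifts may shrink at unrelated rates, provided the smallest, $\underline v$, satisfies $T\underline v^2\to\infty$. No fixed lower bound on $T\underline v^2$ suffices for all trimming values.

2. **Many equations** (Theorem 2). For independent dynamic regressions, $G$ may grow like a power of $T$. The null limit is then free of nuisance parameters. If $D/\sqrt G\to d$, the local power is $\Phi(d/\sqrt{5m}-z_\alpha)$.

3. **The optimal test** (Theorem 3). For independent series with one mean shift each, the minimax power against $D\ge d\sqrt G$ is $\Phi(d/\sqrt2-z_\alpha)$. No relation between $G$ and $T$ is needed. The tests that approach this bound keep their level for all bounded shifts, including zero.

Here $\Phi$ is the standard normal distribution function, $0<\alpha<1/2$ and $z_\alpha=\Phi^{-1}(1-\alpha)$. We write $\|\cdot\|_p$ for the $L^p$ norm and $c,C$ for positive constants that may change from line to line.

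## 2. The Oka–Perron model

### 2.1 Setting

Let
$$y_t=X_t'\beta_t^0+u_t,\qquad X_t=S'(x_t\otimes I_n),\qquad t=1,\dots,T,$$
where $u_t$ has covariance $\Sigma_t^0$. As in [12], $x_t$ may contain stationary regressors, scaled trends and scaled integrated regressors. The parameter $\theta=(\beta,\Sigma)$ lies in
$$\Theta=\{|\beta|_\infty\le c_1,\ c_2I\preceq\Sigma\preceq c_3I\}.$$
Its coordinates are split into $G$ groups, one of which contains all of $\Sigma$.

A *candidate* consists of dates and regime values. Each group has $m$ dates, at distance at least $\nu T$ from each other and from $0$ and $T$. The regime values $\vartheta$ lie in a closed set $\mathcal V\subset\Theta^{m+1}$, which encodes any restrictions and contains the true value $\vartheta^0$.

A candidate defines a parameter path $\theta_t$. Put $f_t=\theta_t-\theta_t^0$ and $\|f\|^2=\sum_t|f_t|^2$. Let $\ell$ be the Gaussian log-likelihood minus its value at the truth. Then
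$$CB_T=2\Big(\max_{\text{all candidates}}\ell-\max_{\text{common dates}}\ell\Big).$$

In Sections 2 and 3 the null holds. The true dates $k_1<\dots<k_m$ satisfy the spacing condition with some $\nu_0>\nu$. Let $\delta_{gj}$ be the jump of group $g$ at $k_j$, padded with zeros. Put $v_{gj}=|\delta_{gj}|>0$, with minimum $\underline v$ and maximum $\bar v$. Constants depend only on the dimensions and on $m,G,S,\Theta,\nu,\nu_0$.

Let $\psi_t$ be the score at the truth, and put
$$\xi_t=(x_t\otimes u_t,\ u_tu_t'-\Sigma_t^0),\qquad \omega_t=1+|x_t|^2 .$$
Define the information matrix $H_t$ by
$$f'H_tf=b'X_t(\Sigma^0_t)^{-1}X_t'b+\tfrac12\operatorname{tr}\big[((\Sigma_t^0)^{-1}\Psi)^2\big],\qquad f=(b,\Psi),$$
and put $Q(f)=\sum_tf_t'H_tf_t$. Sums over a set $I$ of times are written $\xi(I)$, $H(I)$, and so on. For real $r$, define the window
$$J_j(r)=\{t\in\{1,\dots,T\}:\min(0,r)<t-k_j\le\max(0,r)\}.$$

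### 2.2 The approximating variable

Take continuous real functions $W_{gj}$ with $W_{gj}(0)=0$, and symmetric matrices $H_j^\pm$. For $s\in\mathbb R^{G\times m}$ put
$$Z(s)=\sum_{g,j}W_{gj}(s_{gj})-\frac12\sum_j\sum_{g,g':\,s_{gj}s_{g'j}>0}(|s_{gj}|\wedge|s_{g'j}|)\,\delta_{gj}'H_j^{\operatorname{sgn}s_{gj}}\delta_{g'j},$$
$$CB^\circ=2\Big(\sup_sZ(s)-\sup_{s_{1j}=\dots=s_{Gj}\ \forall j}Z(s)\Big).$$

The *Brownian choice* is $W_{gj}(r)=-\operatorname{sgn}(r)\delta_{gj}'B_j(r)$. Here $B_j$ and $H_j^\pm$ are the local limits of the score sums and of the average information on the two sides of $k_j$. Given the limit of the integrated regressors, $B_j$ is a two-sided Brownian motion.

If all shifts are proportional to $v_T$, Brownian scaling shows that $CB^\circ$ has the law of $CB_\infty$. (The arXiv version of [12] prints the covariance drift with a plus sign. That term is minus a Kullback–Leibler divergence, and we use the negative sign.)

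Let $U\ge1$ be the least number satisfying the following conditions, and assume it is finite.

- **(U1)** For all $j,r$ and all $v\in\{T^{-1/2},v_{1j},\dots,v_{Gj}\}$,
$$v|\xi(J_j(r))|\le U(1+v^2|r|)^{3/4},\qquad v^2\omega(J_j(r))\le U(1+v^2|r|)^{3/2}.$$
- **(U2)** $\|f\|^2\le U(1+Q(f))$ for every candidate.
- **(U3)** $|\delta|^2\le U\delta'H_j^\pm\delta$ whenever $\delta=\sum_{g\in A}\delta_{gj}$ for a set $A$ of groups.
- **(U4)** $|W_{gj}(r)|\le U(1+v_{gj}^2|r|)^{3/4}$ for all $g,j,r$.

Let $\rho$ be the least number such that, for all $g,j,r$,
$$\big|W_{gj}(r)+\operatorname{sgn}(r)\delta_{gj}'\psi(J_j(r))\big|+v_{gj}^2\big|H(J_j(r))-|r|H_j^{\operatorname{sgn}r}\big|\le\rho\,(1+v_{gj}^2|r|)^2. \tag{1}$$
Finally, put $\epsilon=\rho+\bar v+(T\underline v^2)^{-1/2}$.

### 2.3 Results

**Theorem 1.** For every realisation of the data, $|CB_T-CB^\circ|\le CU^{17}\epsilon$.

**Corollary 1.** Make the Brownian choice, and assume:

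1. $E\max_{|r|\le L}|\xi(J_j(r))|\le C\sqrt L$ for all $L\ge1$, and $E|x_t|^2\le C$.
2. The least constants in (U2) and (U3) are $O_p(1)$.
3. On a suitable probability space, the left side of (1) is $o_p(1)$ uniformly on $v_{gj}^2|r|\le R$, for each fixed $R$.

If $\bar v\to0$ and $T\underline v^2\to\infty$, then $CB_T-CB^\circ\to0$ in probability. In particular, $CB_T\Rightarrow CB_\infty$ for a common rate $v_T\to0$ with $Tv_T^2\to\infty$.

For regressors with bounded second moments, these hypotheses are the probabilistic inputs of [12], and none involves a logarithm.

- Hypothesis 1 is the Hájek–Rényi bound of their Lemma A.2.
- Hypothesis 2 follows from their Assumption A1. That assumption gives $H(I)\succeq c|I|\,\mathrm{Id}$ on intervals longer than a fixed constant. Shorter steps of $f$ contribute a bounded amount to $\|f\|^2$.
- For a common rate, hypothesis 3 is the invariance principle of their Lemmas 1 and A.4, in Skorokhod's representation. For unequal rates it is the same principle, required jointly at finitely many scales.

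**Proposition 1.** The condition $T\underline v^2\to\infty$ cannot be dropped. Take two independent Gaussian series with $\Sigma=I$ imposed. Let both means lie in the interior of the parameter set and shift by $b/\sqrt T$ at $\lfloor T/2\rfloor$. Then, for every fixed $b$ and $x$,
$$\lim_{\nu\downarrow0}\ \liminf_{T\to\infty}P(CB_T>x)=1,$$
whereas $CB_\infty$ does not depend on $\nu$.

## 3. Proofs for Section 2

The method is to localise the path $f$ in the norm $\|\cdot\|$. This avoids the preliminary consistency step for the dates, which produces the logarithm in [12].

At $(\beta_t^0+b,\Sigma)$, observation $t$ contributes to $\ell$ the amount
$$b'X_t\Sigma^{-1}u_t-\tfrac12\operatorname{tr}\big[(\Sigma^{-1}-(\Sigma_t^0)^{-1})(u_tu_t'-\Sigma_t^0)\big]-\tfrac12b'X_t\Sigma^{-1}X_t'b-\mathrm{KL},$$
where KL is the divergence of $N(0,\Sigma_t^0)$ from $N(0,\Sigma)$.

Suppose $\theta_t$ and $\theta_t^0$ are constant on an interval $I$, with difference $f_I$. Since $\Theta$ is compact and convex, the contribution $\ell_I$ of $I$ satisfies
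$$\ell_I\le C|f_I||\xi(I)|-c\,f_I'H(I)f_I, \tag{2}$$
$$\ell_I=f_I'\psi(I)-\tfrac12f_I'H(I)f_I+O\big(|f_I|^2|\xi(I)|+|f_I|^3\omega(I)\big). \tag{3}$$
Also $|\psi(I)|\le C|\xi(I)|$ and $|H(I)|\le C\omega(I)$.

Cutting at all true and candidate dates gives at most $m(G+1)+1$ such intervals, which we call *pieces*. Write $(s,\vartheta)$ for the candidate with dates $k_j+\lfloor s_{gj}\rfloor$, and put $\Delta(s)=\sum_{g,j}v_{gj}^2|s_{gj}|$.

**Lemma 1.** Every candidate satisfies
$$\sum_{\text{pieces}}|f_I||\xi(I)|\le CU(1+\|f\|^2)^{3/4}, \tag{4}$$
$$\ell\le CU^7-c\|f\|^2/U. \tag{5}$$
Inequality (4) uses only the first bound in (U1). Moreover, there is $c_0>0$ such that a candidate $(s,\vartheta)$ with integer $s$ and $\|f\|^2\le c_0T\underline v^2$ satisfies
$$\Delta(s)+T|\vartheta-\vartheta^0|^2\le C\|f\|^2. \tag{6}$$

*Proof.* Put $L=\nu T/3$. Call $k_j$ *matched* in group $g$ if a candidate date of that group lies within distance $L$ of it. By the spacing condition, matches are one-to-one. Let $r_{gj}$ be the signed distance to the match, or $0$ if there is none. Define
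$$h_t=-\sum_{g,j}\operatorname{sgn}(r_{gj})\,\delta_{gj}\,1\{t\in J_j(r_{gj})\},\qquad e=f-h.$$
The path $\theta^0+h$ is the true path with each matched jump moved to its match. So the component $e_g$ jumps only at candidate dates of group $g$ and at unmatched true dates.

Consider a gap between consecutive points of this kind, including $0$ and $T$. It contains at most two windows $J_j(r_{gj})$, each of length at most $L$ and adjacent to a candidate date. Its length is at least $L$, $2L$ or $3L$ when it contains zero, one or two windows respectively. Hence $e_g=f_g$ on an interval of length at least $L$ in every gap. Therefore
$$\max_t|e_t|\le C\|f\|/\sqrt T,\qquad \Delta(r)=\|h\|^2\le C\|f\|^2. \tag{7}$$

Each piece is a difference of two windows. So (U1) gives $|\xi(I)|\le CU\sqrt T$. If $I\subset J_j(r_{gj})$, it also gives $v_{gj}|\xi(I)|\le2U(1+\Delta(r))^{3/4}$. With $|f_I|\le|e_I|+|h_I|$ and (7), this proves (4).

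By (2), (4) and (U2),
$$\ell\le CU(1+\|f\|^2)^{3/4}-c(\|f\|^2/U-1).$$
Young's inequality gives (5).

At an unmatched date, $e_g$ jumps by $-\delta_{gj}$, so $v_{gj}\le C\|f\|/\sqrt T$. For small $c_0$ this is impossible when $\|f\|^2\le c_0T\underline v^2$. Then all dates are matched, $r=s$, and the values of $e_g$ are the errors in the regime values of group $g$. Now (7) gives (6). ∎

**Lemma 2.** Decrease $c_0$ if necessary, and let $1\le R\le c_0T\underline v^2$. If $s$ is real, $\vartheta\in\mathcal V$ and $\Delta(s)+T|\vartheta-\vartheta^0|^2\le R$, then $(s,\vartheta)$ is a candidate and
$$|\ell(s,\vartheta)-\ell(0,\vartheta)-Z(s)|\le CUR^2\epsilon .$$

*Proof.* We have $|s_{gj}|\le c_0T$. For small $c_0$, the dates are therefore admissible and windows at different true dates are disjoint.

The paths $(s,\vartheta)$ and $(0,\vartheta)$ differ only on pieces contained in some $J_j(s_{gj})$. For such a piece $I$, let $v$ be the largest $v_{gj}$ with $I\subset J_j(s_{gj})$. By (U1),
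$$|\xi(I)|+v\,\omega(I)\le CUR^{3/2}/v.$$

Define $h$ as in Lemma 1, with $s$ in place of $r$. On $I$ the two paths have errors $h_I+O(\sqrt{R/T})$ and $O(\sqrt{R/T})$, where $|h_I|\le Cv$ and $\sqrt{R/T}\le v$. By (3), their contributions differ by $h_I'\psi(I)-\frac12h_I'H(I)h_I$, up to an error of at most
$$C(\sqrt{R/T}+v^2)\,UR^{3/2}/v\le CUR^2\epsilon.$$

Sum over the pieces. The linear part is $-\sum_{g,j}\operatorname{sgn}(s_{gj})\delta_{gj}'\psi(J_j(s_{gj}))$. The quadratic part is
$$-\tfrac12\sum_{j,g,g'}\delta_{gj}'H\big(J_j(s_{gj})\cap J_j(s_{g'j})\big)\delta_{g'j}.$$
Apply (1), using the larger of $v_{gj}$ and $v_{g'j}$ in each quadratic term. The sum equals $Z(s)+O(\rho R^2)$. ∎

**Proof of Theorem 1.** The quadratic part of $Z$ is $-\frac12\sum_j\int\delta_j(r)'H_j^{\operatorname{sgn}r}\delta_j(r)\,dr$. Here $\delta_j(r)$ is the sum of the $\delta_{gj}$ for which $r$ lies between $0$ and $s_{gj}$. So (U3), (U4) and Young's inequality give
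$$Z(s)\le CU^7-c\Delta(s)/U. \tag{8}$$

Put $\Gamma=\max_\vartheta\ell(0,\vartheta)$. We claim that, both with and without the common-date restriction,
$$|\max\ell-\Gamma-\sup Z|\le CU^{17}\epsilon. \tag{9}$$
By (5) and (8), all three terms lie in $[0,CU^7]$. Take $R=C_1U^8$ with $C_1$ large. If $R>c_0T\underline v^2$, then $\epsilon\ge cU^{-4}$ and (9) follows.

Suppose now that $R\le c_0T\underline v^2$. A maximiser of $\ell$ has $\ell\ge0$, so $\|f\|^2\le CU^8$ by (5). By (6) and Lemma 2,
$$\max\ell\le\Gamma+\sup Z+CU^{17}\epsilon.$$
For the reverse bound, take $\vartheta$ attaining $\Gamma$ and $s$ attaining $\sup Z$. By (5), (6) and (8), Lemma 2 applies to this pair. This proves (9). Subtracting its two versions cancels $\Gamma$. ∎

**Proof of Corollary 1.** Split the range of $1+v^2|r|$ into dyadic blocks. By hypothesis 1, the least constants in (U1) have expectation at most $C\sum_i2^{-i/4}$. The same argument, applied conditionally to $B_j$, handles (U4). So $U=O_p(1)$.

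On $v_{gj}^2|r|>R$, the left side of (1) divided by $(1+v_{gj}^2|r|)^2$ is at most $C(U+\max|H_j^\pm|)R^{-1/2}$. With hypothesis 3, this gives $\rho=o_p(1)$. Apply Theorem 1. ∎

**Proof of Proposition 1.** By Donsker's theorem,
$$CB_T\Rightarrow\sup Y_1^2+\sup Y_2^2-\sup(Y_1^2+Y_2^2),$$
with suprema over $[\nu,1-\nu]$. The $Y_g$ are independent standardised Brownian bridges, plus deterministic functions bounded by $|b|/2$.

After a time change, these bridges are stationary Ornstein–Uhlenbeck processes on an interval of length $L\asymp\log(1/\nu)$. In any fixed dimension, the maximal squared norm of such a process is $(2+o_p(1))\log L$, by the Darling–Erdős theorem [4]. The displayed limit is therefore $(2+o_p(1))\log L$, which diverges as $\nu\downarrow0$. ∎

## 4. Many equations

Consider $G\to\infty$ independent equations $y_{gt}=x_{gt}'\beta_{gt}+u_{gt}$, with regressors of fixed dimension. Each equation forms one group and has an unknown constant variance $\sigma_g^2$. Its coefficients jump by $\delta_{gj}$ at $m$ dates $k_{gj}$, spaced as in Section 2. These dates may now differ between equations.

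The likelihood uses a constant diagonal $\Sigma$ and the same compact parameter set for each equation. Assume, uniformly in $g,t,T$:

- **(E1)** For some filtration, $x_{gt}$ is predictable and $u_{gt}$ is a martingale difference with conditional variance $\sigma_g^2$. Both have bounded moments of every order.
- **(E2)** There are matrices $\Omega_{gj}$, with eigenvalues in $[c,C]$, such that $\|\sum_{t\in I}(x_{gt}x_{gt}'-\Omega_{gj})\|_p\le C_p|I|^{1/2}$ for every $p$ and every interval $I$ in regime $j$.
- **(E3)** $\bar v^{1/3}+(T\underline v^2)^{-1/2}=O(G^{-1/2-\eta})$ for some $\eta>0$.

Lagged dependent variables are allowed. For shifts of order $T^{-3/8}$, (E3) permits $G=T^b$ for any $0<b<1/4$.

Put
$$a_{gj}(r)=|r|\,\delta_{gj}'\Omega_{g,\,j+1\{r>0\}}\delta_{gj}/\sigma_g^2.$$
Define the *misalignment* $D$ by
$$D(\kappa)=\sum_{g,j}a_{gj}(\kappa_j-k_{gj}),\qquad D=\min_{\kappa\in\mathbb Z^m}D(\kappa).$$
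The null hypothesis is $D=0$.

**Theorem 2.** Under (E1)–(E3), if $D=O(\sqrt G)$, then
$$\frac{CB_T-3mG-D}{\sqrt{5mG}}\Rightarrow N(0,1).$$
So the test that rejects when $CB_T>3mG+z_\alpha\sqrt{5mG}$ has asymptotic size $\alpha$. If $D/\sqrt G\to d$, its power tends to $\Phi(d/\sqrt{5m}-z_\alpha)$.

We use Burkholder's inequality [7] for martingale differences in the form
$$\Big\|\sum_iX_i\Big\|_p^2\le C_p\sum_i\|X_i\|_p^2,\qquad p\ge2, \tag{10}$$
and the following standard chaining bound.

**Lemma 3.** Let $p\ge4$, and suppose $\|X(k)-X(l)\|_p\le(\Lambda|k-l|)^{1/2}$ on an interval of integers containing $k_0$. Then
$$\Big\|\max_{|k-k_0|\le L}|X(k)-X(k_0)|\Big\|_p\le C\sqrt{\Lambda L},\qquad \Big\|\sup_k\frac{|X(k)-X(k_0)|}{(1+\Lambda|k-k_0|)^{3/4}}\Big\|_p\le C.$$

*Proof.* At dyadic level $i$, the largest increment has norm at most $C2^{i/p}(\Lambda L2^{-i})^{1/2}$. Summing over $i$ gives the first bound. Summing the first bound over dyadic ranges of $1+\Lambda|k-k_0|$ gives the second. ∎

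Each equation is a one-group system in the sense of Section 2, with its own $\ell_g,\Gamma_g,U_g,\epsilon_g$. For $H_j^\pm$ we take $H_t$ with $x_{gt}x_{gt}'$ replaced by the matrix $\Omega$ of the corresponding regime.

**Lemma 4.** The data can be constructed together with independent two-sided Brownian motions $W_{gj}$, with $\operatorname{Var}W_{gj}(r)=a_{gj}(r)$, so that for every $p$
$$\|U_g\|_p\le C_p,\qquad\|\epsilon_g\|_p\le C_p\big(\bar v^{1/3}+(T\underline v^2)^{-1/2}\big).$$

*Proof.* Drop the index $g$. The bounds for (U1) follow from (E1), (10) and Lemma 3. Condition (U3) follows from (E2), and (U4) from Doob's inequality on dyadic blocks.

For (U2), apply (4) with $x_tx_t'-\Omega_j$ in place of $\xi_t$. The corresponding constant $U'\ge1$ has bounded moments by (E2) and Lemma 3. Since $|f_I|^2\le C|f_I|$,
$$c\|f\|^2\le Q(f)+CU'(1+\|f\|^2)^{3/4}.$$
So (U2) holds with constant $CU'^4$.

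Now fix a break at $k$ with jump $\delta$, and put $v=|\delta|$. The information term in (1) contributes at most $CU'v$ to $\rho$ for $|r|\le\nu T$. For larger $|r|$ it contributes at most $CU(Tv^2)^{-1/2}$.

For the score term, put $L=\lfloor\min(v^{-5/2},\nu T/3)\rfloor$ and $\zeta_t=\delta'\psi_t/v$ for $k-L<t\le k+L$. The martingale Skorokhod embedding [7, Appendix I] gives a Brownian motion $\mathbb B$ and stopping times $\mathcal T_t$ such that $\sum_{k-L<i\le t}\zeta_i=\mathbb B(\mathcal T_t)$. The increments of $\mathcal T$ have conditional mean $\delta'H_t\delta/v^2$ and $p$th moment at most $C_pE|\zeta_t|^{2p}$.

At each step of the embedding, draw the remaining data from their conditional law given the past and $\zeta_t$. The windows of different breaks are disjoint, so we can use a fresh Brownian motion for each.

Let $A$ be the increasing piecewise linear function with $A(k-L)=0$ and $|A(k+r)-A(k)|=a_j(r)/v^2$. By (10) and (E2), $\|\mathcal T_t-A(t)\|_p\le C_p\sqrt L$. The Burkholder–Davis–Gundy inequality then gives
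$$\|\mathbb B(\mathcal T_t)-\mathbb B(A(t))\|_p\le C_pL^{1/4}.$$
Maximising over $t$ costs a factor $CL^{1/p}$, and interpolating between integers adds $C_pL^{1/p}$.

Define $W(r)=-v[\mathbb B(A(k+r))-\mathbb B(A(k))]$ for $|r|\le L$, and continue it independently outside this range. For $p\ge60$, the maximal error on $|r|\le L$ has $L^p$ norm at most $C_pvL^{4/15}\le C_pv^{1/3}$. The range $|r|>L$ contributes to $\rho$ at most
$$CU(v^2L)^{-5/4}\le CU\big(v^{5/8}+(Tv^2)^{-5/4}\big).$$
These bounds prove the lemma. ∎

**Proof of Theorem 2.** Put $U=\max_gU_g$ and $\epsilon=\max_g\epsilon_g$. By Lemma 4 and (E3), for all $b>0$,
$$U=O_p(G^b),\qquad U^b\epsilon=o_p(G^{-1/2}),\qquad GU^b=o_p(T\underline v^2). \tag{11}$$

*Step 1: the unrestricted maximum.* By (9) and (11),
$$2\sum_g(\max\ell_g-\Gamma_g)=\sum_{g,j}M_{gj}+o_p(\sqrt G),\qquad M_{gj}=\sup_r\{2W_{gj}(r)-a_{gj}(r)\}.$$
The supremum of a standard Brownian motion with drift $-1/2$ is standard exponential. So the $M_{gj}$ are independent with distribution function $(1-e^{-x/2})^2$, the law familiar from likelihood ratio confidence sets for one date [6, 14]. It has mean $3$ and variance $5$.

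Let $\tilde\ell$ be the maximum of $\sum_g(\ell_g-\Gamma_g)$ over candidates with common dates. By the central limit theorem, it remains to prove
$$\tilde\ell=-D/2+o_p(\sqrt G). \tag{12}$$

*Step 2: the pooled noise.* Put $W_g(\kappa)=\sum_jW_{gj}(\kappa_j-k_{gj})$ and $W=\sum_gW_g$. Let $D_g(\kappa)$ be the contribution of equation $g$ to $D(\kappa)$. Let $\kappa^*$ minimise $D(\cdot)$, and put $\Lambda_j=\sum_gv_{gj}^2$.

The triangle inequality gives $\Lambda_j|\kappa_j-\kappa_j^*|\le CD(\kappa)$. Also $W(\kappa^*)\sim N(0,D)$, and increments of $W$ in $\kappa_j$ have variance at most $C\Lambda_j$ per unit length. By Lemma 3, uniformly in $\kappa$,
$$|W(\kappa)|\le O_p(1)\,(1+D(\kappa))^{3/4}. \tag{13}$$

*Step 3: the lower bound.* Use the dates $\kappa^*$ and the regime values attaining each $\Gamma_g$. By (11), with probability tending to one Lemma 2 applies to every equation, with $R_g=C(U^8+D_g(\kappa^*))$. Hence
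$$\tilde\ell\ge W(\kappa^*)-D/2-CU\epsilon(GU^{16}+D^2)=-D/2+o_p(\sqrt G).$$

*Step 4: the upper bound.* Let the restricted maximiser have dates $\kappa$ and path errors $f_g$. Put $b_g=\|f_g\|^2$. By (5), $\Gamma_g\ge0$ and Step 3, we have $\sum_g b_g=O_p(GU^8)$. So, with probability tending to one, (6) and Lemma 2 apply to every equation. They give $D_g(\kappa)\le Cb_g$ and
$$\ell_g-\Gamma_g\le W_g(\kappa)-D_g(\kappa)/2+CU\epsilon(1+b_g)^2. \tag{14}$$

Call $g$ *large* if $b_g>C_1U^8$, with $C_1$ large. By (U4), $|W_g(\kappa)|\le CU(1+b_g)^{3/4}$. For large $g$, (5) therefore gives
$$\ell_g-\Gamma_g\le W_g(\kappa)-c\,(D_g(\kappa)+b_g)/U.$$
Using (14) for the other equations, we obtain
$$\tilde\ell\le W(\kappa)-\frac{cD(\kappa)}U-\frac cU\sum_{g\text{ large}}b_g+o_p(\sqrt G).$$

By (13), the first two terms together are at most $O_p(U^3)$. Step 3 then implies $\sum_{g\text{ large}}b_g=O_p(U\sqrt G)$. Hence $\sum_g(1+b_g)^2=O_p(GU^{16})$.

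Now sum (14) over all $g$. By (13) and Young's inequality, $W(\kappa)\le G^{-1/8}D(\kappa)+O_p(G^{3/8})$. Therefore
$$\tilde\ell\le-\big(\tfrac12-G^{-1/8}\big)D(\kappa)+o_p(\sqrt G)\le-D/2+o_p(\sqrt G).$$
This proves (12). ∎

## 5. The optimal test

We now use the panel mean-shift model of [1], with dates that may differ:
$$y_{gt}=\mu_g+\delta_g1\{t>k_g\}+u_{gt},\qquad k_g\in\mathcal I=\mathbb Z\cap[\nu T,(1-\nu)T].$$
Here $\nu<1/2$ is fixed, $\nu T\ge4$ and $|\delta_g|\le C$. The errors are independent and centred, with variances $\sigma_g^2\in[c_2,c_3]$, and $Ee^{\lambda u_{gt}}\le e^{C\lambda^2}$ for all real $\lambda$. The means, shifts, variances and dates are unknown. Put
$$a_g=\delta_g^2/\sigma_g^2,\qquad D(k)=\sum_ga_g|k-k_g|,\qquad D=\min_kD(k).$$

### 5.1 Construction

The motivation is as follows. In the Brownian limit, the log-likelihood ratio $Y_s$ at distance $s$ from a tentative date has drift $1/2$ until the true date and $-1/2$ afterwards. The integral $\int_0^\infty e^{Y_s-s}(dY_s+ds/2)$ has mean equal to the displacement, and null variance $1$. The two sides together have variance $2$, against $5$ for the maximum. We use a bounded version of this weight.

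Fix $K\ge3$. Constants may now depend on $K$. Put $\pi(s)=\min\{1,(K-s)_+\}$ and
$$\phi(s,y)=\pi(s)\min\{e^{y-s},e^K\}+(1-\pi(s))\min\{(1+y)_+,1\}.$$
This function is bounded and Lipschitz. With $Y_s^\pm\sim N(\pm s/2,s)$, define
$$\gamma_K=\Phi\big(\tfrac12\sqrt{K-1}\big),\qquad\tau_K^2=2\int_0^\infty E\phi(s,Y_s^-)^2\,ds .$$
We claim that
$$E\phi(s,Y_s^+)\ge\gamma_K\quad(s\ge0),\qquad 1<2\gamma_K^2\le\tau_K^2\le2+16e^{-(K-1)/8}. \tag{15}$$

For $s\le K$, exponential tilting bounds the mean of the first minimum below by $\Phi((K-s/2)/\sqrt s)$. For $s\ge K-1$, the mean of the second is at least $\Phi(\sqrt s/2)$. This gives the first claim.

The squares of the two minima are at most $e^{2y-2s}$ and $e^{y/2}$. At $Y_s^-$ these have means $e^{-s}$ and $e^{-s/8}$, which gives the upper bound on $\tau_K^2$. For the lower bound, Cauchy–Schwarz gives
$$\gamma_K^2\le\big(E[\phi(s,Y_s^-)e^{Y_s^-}]\big)^2\le e^sE\phi(s,Y_s^-)^2 .$$

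We now define the statistic for one series. Put $n_0=\lfloor\nu T/2\rfloor$.

- Let $\hat\mu^-$ and $\hat\mu^+$ be the means of the first and last $n_0$ observations.
- Let $\tilde\mu$ be the mean over $T-2n_0<t\le T-n_0$.
- Let $\hat\sigma^2$ be the sample variance of the first $n_0$ observations, clipped to $[c_2,c_3]$.

Put $\hat\delta=\hat\mu^+-\hat\mu^-$, $\hat w=\hat\delta/\hat\sigma^2$ and $\hat a=\hat w\hat\delta$. For $k\in\mathcal I$ and $k<t\le T-2n_0$, define
$$\phi_{kt}=\phi\Big(\hat a(t-k-1),\ \hat w\sum_{k<i<t}\Big(\frac{\hat\mu^-+\hat\mu^+}2-y_i\Big)\Big),\qquad F^+(k)=\hat w\sum_{t=k+1}^{T-2n_0}\phi_{kt}(\tilde\mu-y_t).$$
Let $F^-(k)$ be $F^+(T-k)$ computed from the time-reversed series. Write $F_g=F_g^++F_g^-$ for series $g$.

**The test.** Reject if, for every $k\in\mathcal I$,
$$\sum_gF_g(k)>z_\alpha\sqrt{\hat V(k)},\qquad\text{where }\ \hat V(k)=\max\Big\{G,\ \sum_g\min\big(F_g(k)^2,\log G\big)\Big\}.$$

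**Theorem 3.** Let $G\to\infty$, with no restriction relating $G$ and $T$.

**(a)** Under the null, the rejection probability has $\limsup$ at most $\alpha$. This holds uniformly over $T$ and over all bounded shifts, including zero.

For (b) and (c), assume $\max_ga_g\to0$ and $T\min_ga_g\to\infty$, and fix $d>0$.

**(b)** Uniformly over dates with $D\ge d\sqrt G$, the power has $\liminf$ at least $\Phi(d\gamma_K/\tau_K-z_\alpha)$. As $K\to\infty$, this tends to $\Phi(d/\sqrt2-z_\alpha)$.

**(c)** Let the errors be Gaussian. Every sequence of tests of asymptotic level $\alpha$, even one that knows all $\mu_g,\delta_g,\sigma_g$, satisfies
$$\limsup\ \inf_{D\ge d\sqrt G}P(\text{reject})\le\Phi(d/\sqrt2-z_\alpha).$$

Suppose Theorem 2 also applies. For large $K$, the new test then has strictly greater limiting power than $CB_T$ along every sequence of alternatives with $D/\sqrt G\to d\in(0,\infty)$. To reach the minimax power, $CB_T$ needs a misalignment larger by the factor $\sqrt{5/2}$. At a given small value of $D/G$, it therefore needs $5/2$ times as many equations.

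### 5.2 Estimates for one series

Drop the index $g$ and call the true date $k_0$. Put $\bar F=F-EF$.

**Lemma 5.**

**(i)** $EF(k_0)=0$ and $\|F(k_0)\|_4\le C$.

**(ii)** As $a\to0$ and $Ta\to\infty$, we have $EF(k_0)^2\to\tau_K^2$. Moreover, uniformly in $k$,
$$(\gamma_K-o(1))\,a|k-k_0|\le EF(k)\le Ca|k-k_0|.$$

**(iii)** If $1/T\le a\le1$, then
$$\|\bar F(k)-\bar F(l)\|_4\le C(a|k-l|)^{1/2}\big(1+a|k-k_0|+a|l-k_0|\big)^{3/8}.$$

*Proof.* Given the first and last $n_0$ observations, $F^+(k_0)$ and $F^-(k_0)$ are independent and centred. By symmetry it suffices to study $F^+$.

Put $p_{kt}=\hat w\phi_{kt}$ for $t>k$, and $p_{kt}=0$ otherwise. With $e=\tilde\mu-\mu-\delta$,
$$F^+(k)=\delta\sum_{t\le k_0}p_{kt}+\sum_tp_{kt}(e-u_t). \tag{16}$$
The terms $p_{kt}u_t$ are martingale differences. The variable $e$ is centred and independent of all $p_{kt}$ and of the $u_t$ in (16), and $\|e\|_4\le CT^{-1/2}$. By (10) and Cauchy–Schwarz,
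$$\Big\|\sum_tp_t(e-u_t)\Big\|_4^2\le C\sum_t\|p_t\|_4^2\qquad\text{for }p_t=p_{kt}\text{ or }p_t=p_{kt}-p_{lt}. \tag{17}$$

If $Ta<1$, then $\|\hat w\|_4\le CT^{-1/2}$, and (17) gives (i). Assume from now on that $Ta\ge1$, and put $w=\delta/\sigma^2$. Then, for every $p$,
$$\|\hat w\|_p\le C_p\sqrt a,\qquad\|\hat w/w-1\|_p\le C_p(Ta)^{-1/2}.$$

*A tail bound.* For $t>k$, put
$$s=a(t-k-1),\qquad\Delta=a(k_0-k)_+,\qquad b_{kt}=\min(s,\Delta)-s/2,\qquad\chi_{kt}=1\{b_{kt}>0\}.$$
The second argument of $\phi_{kt}$ equals $(\hat w/w)Y$, where $Y$ has mean $b_{kt}$ and is sub-Gaussian with variance parameter $Cs$.

Outside an event of probability $2e^{-cTa}$, both $\hat w/w$ and $\hat a/a$ exceed a positive constant. Suppose in addition that $|Y-b_{kt}|\le|b_{kt}|/2$ and that $|b_{kt}|$ exceeds a large constant. Since $s\ge2|b_{kt}|$, the definition of $\phi$ then gives $\phi_{kt}=\chi_{kt}$. As $s\le Ta$, we conclude that
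$$P(\phi_{kt}\ne\chi_{kt})\le Cq_{kt}^8,\qquad q_{kt}=\exp\{-c\,b_{kt}^2/(1+s)\}. \tag{18}$$

Hölder's inequality and comparison of sums with integrals now give
$$\|p_{kt}-\hat w\chi_{kt}\|_4\le C\sqrt a\,q_{kt},\qquad a\sum_{k<t\le k_0}q_{kt}\le C,\qquad a\sum_{t>k}q_{kt}\le C(1+\Delta)^{1/2}. \tag{19}$$
For the sums, note that $b_{kt}=s/2$ when $s\le\Delta$, and $|b_{kt}|\ge s/4$ when $s\ge4\Delta$. In between, $q_{kt}\le\exp\{-c(s-2\Delta)^2/(1+\Delta)\}$.

*Proof of (i).* At $k=k_0$ we have $\Delta=0$ and $\chi_{kt}=0$. Apply (17) and (19).

*Proof of (ii).* At $k=k_0$, the term containing $e$ has second moment $O(1/(Ta))$ by (19). The martingale term has second moment $a\sum_tE[(\hat w/w)^2\phi_{kt}^2]$.

When $s$ tends to a finite limit, Lyapunov's theorem shows that $\phi_{kt}$ converges in law to $\phi(s,Y_s^-)$. Dominated convergence, justified by (19), shows that the second moment tends to $\tau_K^2/2$.

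For general $k$, (16) gives
$$EF^+(k)=a\sum_{k<t\le k_0}E[(\hat w/w)\phi_{kt}].$$
The summands are bounded. Along any sequence on which $s$ has a finite limit, they converge to $E\phi(s,Y_s^+)\ge\gamma_K$. If $s\to\infty$, they converge to $1$ by (18). A subsequence argument gives the uniform lower bound.

*Proof of (iii).* Let $k<l$ and $h=a(l-k)$. Suppose first that $h\le1$. For $k<t\le l$ we have $\|p_{kt}\|_4\le C\sqrt a$.

For $t>l$, the arguments of $\phi_{kt}$ and $\phi_{lt}$ differ by at most $C\sqrt h$ in $L^{16}$. Also $|b_{kt}-b_{lt}|\le1/2$, so $\chi_{kt}\ne\chi_{lt}$ forces $q_{kt}\ge c$. By (18),
$$P(\phi_{kt}\ne\phi_{lt})\le C(q_{kt}+q_{lt})^8.$$
The Lipschitz property and Hölder's inequality give $\|p_{kt}-p_{lt}\|_4\le C\sqrt{ah}\,(q_{kt}+q_{lt})$. From (16), (17) and (19),
$$\|\bar F^+(k)-\bar F^+(l)\|_4\le C\sqrt h\,(1+\Delta)^{1/4}.$$

Now let $h>1$. Adding at most $3h$ such increments gives the bound $Ch(1+\Delta)^{1/4}$.

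There is also the bound $C(1+\Delta)^{1/2}$, which holds for $\|\bar F^+(k)\|_4$ and $\|\bar F^+(l)\|_4$ separately. For the second sum in (16), it follows from (17), (19) and $a\sum_t\chi_{kt}\le2\Delta$. The first sum differs from a constant by at most $C+\Delta\|\hat w/w-1\|_4$ in $L^4$. This is at most $C(1+\Delta)^{1/2}$ because $\Delta\le Ta$.

The geometric mean of the two bounds is $C\sqrt h\,(1+\Delta)^{3/8}$, which proves (iii). ∎

### 5.3 Proof of Theorem 3

Put $S_0=\sum_gF_g(k_g)$ and $V_0=\sum_g\min(F_g(k_g)^2,\log G)$. By Lemma 5(i) and independence,
$$V_0=\operatorname{Var}S_0+o_p(G).$$
Along any subsequence with $\operatorname{Var}S_0/G\to\tau^2$, Lyapunov's theorem gives $S_0/\sqrt G\Rightarrow N(0,\tau^2)$.

**(a)** Under the null, rejection implies $S_0>z_\alpha\sqrt{\max(G,V_0)}$. Along each such subsequence, the limiting probability of this event is at most $\alpha$. The sequence of null parameters was arbitrary, so the bound is uniform.

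**(b)** Here $\tau=\tau_K$ by Lemma 5(ii). Put
$$R(k)=\sum_g\big(\bar F_g(k)-\bar F_g(k_g)\big),\qquad\Lambda=\sum_ga_g,$$
and let $k^*\in\mathcal I$ minimise $D(\cdot)$.

For $B\ge\max(D,1)$, the set $\mathcal I_B=\{k\in\mathcal I:D(k)\le B\}$ is an interval, because $D(\cdot)$ is convex. On it, $\Lambda|k-k^*|\le2B$ and every $a_g|k-k_g|\le B$. By (10) and Lemma 5(iii), for $k,l\in\mathcal I_B$,
$$\|R(k^*)\|_4\le CB^{7/8},\qquad\|R(k)-R(l)\|_4\le CB^{3/8}(\Lambda|k-l|)^{1/2}.$$
Lemma 3 gives $\|\max_{\mathcal I_B}|R|\|_4\le CB^{7/8}$. Summing over $B=2^i(D+\sqrt G)$, we get
$$E\max_{k\in\mathcal I}\frac{|R(k)|}{D(k)+\sqrt G}\le CG^{-1/16}.$$
With Lemma 5(ii), it follows that, uniformly in $k$,
$$\sum_gF_g(k)\ge S_0+(\gamma_K-o_p(1))D(k)-o_p(\sqrt G). \tag{20}$$

Now take $B=G^{3/4}$. Since $\hat V(k)\le G\log G$, (20) shows that the rejection inequality holds for all $k\notin\mathcal I_B$, with probability tending to one.

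Suppose $\mathcal I_B$ is nonempty, and put $h_g=\max_{k\in\mathcal I_B}a_g|k-k_g|$. Each maximum is attained at an endpoint, so $\sum_gh_g\le2B$. Lemmas 3 and 5 give
$$E\sum_g\max_{k\in\mathcal I_B}|F_g(k)-F_g(k_g)|\le C\sum_g(\sqrt{h_g}+h_g)\le CG^{7/8}.$$
The map $x\mapsto\min(x^2,\log G)$ has Lipschitz constant $2\sqrt{\log G}$, and $\tau_K>1$. Hence $\hat V(k)/G\to\tau_K^2$ in probability, uniformly on $\mathcal I_B$.

By (20), the power has $\liminf$ at least
$$P\big(N(0,\tau_K^2)+\gamma_Kd>z_\alpha\tau_K\big)=\Phi(d\gamma_K/\tau_K-z_\alpha).$$
By (15), $\gamma_K/\tau_K\to1/\sqrt2$ as $K\to\infty$.

**(c)** We use the mixture method for minimax lower bounds [8]. Fix $d'>d$, and choose $L$ with $d'(1-e^{-L})>d$. Let $P_0$ be the null law with common date $k_0=\lfloor T/2\rfloor$.

Independently for each $g$, move the date with probability $p=d'/\sqrt G$. A moved date is $k_0\pm r_g$, with a fair sign and
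$$r_g=\lceil\min(\mathcal E_g,L)/a_g\rceil,$$
where $\mathcal E_g$ is standard exponential. These dates are eventually admissible, because $T\min_ga_g\to\infty$.

Under this prior, $D(k_0)/\sqrt G\to d'(1-e^{-L})$ in probability, by Chebyshev's inequality. By Markov's inequality, the moved series carry at most half of $\sum_ga_g$ with probability at least $1-2p$. In that case $k_0$ is a weighted median of the dates, so $D=D(k_0)$. Hence $D\ge d\sqrt G$ with prior probability tending to one.

The likelihood ratio of the mixture to $P_0$ is $\prod_g\{1+p(\mathcal L_g-1)\}$. Here $\mathcal L_g$ is the likelihood ratio of series $g$, averaged over a moved date. We have $E_0\mathcal L_g=1$ and $E_0\mathcal L_g^3\le Ee^{3a_gr_g}\le C$.

Consider the likelihood ratios of two displacements $r$ and $r'$. Their product has null mean $e^{a_g\min(r,r')}$ if they are on the same side of $k_0$, and $1$ otherwise. So, uniformly in $g$,
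$$\operatorname{Var}_0\mathcal L_g\to\tfrac12\big(Ee^{\min(\mathcal E,\mathcal E',L)}-1\big)=\tfrac12(1-e^{-L}),$$
where $\mathcal E,\mathcal E'$ are independent standard exponentials.

Expand the logarithm of the product to second order. The total remainder is $O_p(Gp^3)=o_p(1)$. Under $P_0$, the log-likelihood ratio therefore converges to $N(-\varsigma^2/2,\varsigma^2)$, where
$$\varsigma^2=d'^2(1-e^{-L})/2 .$$

By the Neyman–Pearson lemma and Le Cam's third lemma, the prior-average power has $\limsup$ at most $\Phi(\varsigma-z_\alpha)\le\Phi(d'/\sqrt2-z_\alpha)$. The infimum of the power over $D\ge d\sqrt G$ exceeds this average by at most $o(1)$. Letting $d'\downarrow d$ completes the proof. ∎
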